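# The vanishing relaxation limit of the Jordan–Moore–Gibson–Thompson equation for large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit τ → 0 of the Jordan–Moore–Gibson–Thompson (JMGT) equation with Neumann and absorbing boundary conditions. For this problem only weak convergence was known, for small data on bounded time intervals. We prove strong convergence for data of any size, on any bounded Lipschitz domain in two or three dimensions, up to the first time at which the limiting Westervelt equation degenerates. We identify the first-order corrector and show that the rate O(τ) is exact for every nonzero excitation from rest. We also prove this rate uniformly on [0,∞), for large finite-energy excitations whose limit stays uniformly nondegenerate and for small persistent excitations.

## 1. Introduction

Let $c,\delta>0$, $k\in\mathbb R$, $\tau\in[0,1]$ and $b=\delta+\tau c^2$. We consider

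$$
\begin{gathered}
\tau\psi_{ttt}+(1-2k\psi_t)\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=0\quad\text{in }\Omega,\\
\psi=0\ \text{ on }D,\qquad \partial_n\psi+\beta\psi_t=g\ \text{ on }\partial\Omega\setminus D .
\end{gathered}\tag{1.1}
$$

This is the JMGT equation for $\tau>0$ and the Westervelt equation for $\tau=0$.

### 1.1 Known results

Kaltenbacher and Nikolić [1] treat $D=\emptyset$ and zero initial data, with Neumann excitation on one part of the boundary and absorption on the rest. For $C^{1,1}$ domains, a finite time $T$ and sufficiently small $g$, they prove weak-$*$ convergence as $\tau\to0$ in $H^2(0,T;H^1)\cap W^{1,\infty}(0,T;H^r)$. Here $r=2$ in the pure Neumann case and $r<2$ in the mixed case [1, Theorems 5.1 and 6.6].

In June 2026, Nikolić [5] reported that weak convergence still appeared to be all that was available for mixed Neumann–absorbing conditions. She proved an $O(\tau)$ rate for a spatial discretization of a closely related problem with small $k$, and suggested that this rate may also hold at the continuous level.

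More is known for homogeneous Dirichlet conditions and small data.

* Weak convergence was proved in [2].
* Bongarti, Charoenphon and Lasiecka [3] proved strong convergence on $[0,\infty)$, without a rate. For smoother data they obtained the rate $\tau^{1/2}$ in a strong norm on bounded intervals.
* Nikolić [4] obtained a linear rate on bounded intervals.

Higher-order profiles for the linear equation on $\mathbb R^n$ appear in [7]. For fixed $\tau>0$, large solutions can blow up [8]. See [6] for a survey.

### 1.2 Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain with surface measure $\omega$. Let $D\subset\partial\Omega$ be measurable, possibly empty, and let $0\le\beta\in L^\infty(\partial\Omega)$. Put

$$
H=L^2(\Omega),\qquad V=\{z\in H^1(\Omega):z=0\text{ a.e. on }D\},\qquad \mathbf H=H\times L^2(\partial\Omega,\beta\,d\omega).
$$

The norms of $H,V,V',L^p(\Omega)$ are denoted by $|\cdot|,\|\cdot\|,\|\cdot\|_*,\|\cdot\|_p$. Set

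$$
\langle Ay,z\rangle=(\nabla y,\nabla z),\qquad \langle By,z\rangle=(y,z)_\beta=\int_{\partial\Omega}\beta yz\,d\omega .
$$

Define $j:V\to\mathbf H$ by $jz=(z,z|_{\partial\Omega})$, so that $|jz|^2=|z|^2+|z|_\beta^2$. If $jz\in H^1(0,T;\mathbf H)$, we write $jz_t$ for its derivative and $z_t$ for either component. We use the embedding $V\subset L^6(\Omega)$ and the trace map $V\to L^4(\partial\Omega)$. Both are compact for smaller exponents.

**Data.** We take $\psi_0,\psi_1,\psi_2\in V$ and, for some $q>2$,

$$
g\in H^3_{\rm loc}([0,\infty);H^{-1/2}(\partial\Omega))\cap W^{1,\infty}_{\rm loc}([0,\infty);L^q(\partial\Omega)).
$$

We regard $g$ as $V'$-valued, and may assume $q\le 12/5$. We require

$$
\begin{gathered}
w_0:=A\psi_0+B\psi_1-g(0)\in H,\qquad w_1:=A\psi_1+B\psi_2-g_t(0)\in H,\\
(1-2k\psi_1)\psi_2+c^2w_0+\delta w_1=0,\qquad \operatorname{ess\,inf}(1-2k\psi_1)>0 .
\end{gathered}\tag{1.2}
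$$

These conditions hold for zero initial data when $g(0)=g_t(0)=0$, as in [1]. We assume that there is a finite upper bound $R$ for

$$
\sum_{i=0}^2\|\psi_i\|+|w_0|+|w_1|+\sup_{t\ge0}\big(\|g\|_{H^3(t,t+1;V')}+\|g\|_{W^{1,\infty}(t,t+1;L^q(\partial\Omega))}\big).
$$

This is no restriction on bounded time intervals, since $g$ can be extended by higher-order reflection and cut off.

**Solutions.** Throughout, we write

$$
u=\psi_t,\qquad v=\psi_{tt},\qquad \alpha=1-2ku,\qquad w=A\psi+Bu-g,
$$

$$
\mathcal A_\tau\phi=A(c^2\phi+b\phi_t)+B(c^2\phi_t+b\phi_{tt}),\qquad G_\tau=c^2g+bg_t .
$$

A *solution* on $[0,T]$ is a function $\psi\in W^{2,\infty}(0,T;V)$ with $j\psi\in H^3(0,T;\mathbf H)$ and $u\in L^\infty(\Omega\times(0,T))$, such that $(\psi,u,v)(0)=(\psi_0,\psi_1,\psi_2)$ and, in $V'$,

$$
\tau v_t+\alpha v+\mathcal A_\tau\psi=G_\tau,\qquad\text{that is,}\qquad \tau v_t+\alpha v+c^2w+bw_t=0. \tag{1.3}
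$$

This is the weak formulation of [1]. A solution is *nondegenerate* if $\operatorname{ess\,inf}_{\Omega\times(0,T)}\alpha>0$. On half-open intervals, these properties are required on each compact subinterval. We measure errors on a time interval $J$ by

$$
\|\phi\|_{Y(J)}=\sup_J\big(|\nabla\phi|+\|\phi_t\|\big)+\|j\phi_{tt}\|_{L^2(J;\mathbf H)} .
$$

### 1.3 Results

**Theorem 1.** *Let the data be as above, of any size.*

**(a) Lifespan.** *For $\tau\in(0,1]$ there is a unique maximal solution $\psi^\tau$, defined on $[0,T_\tau)$. For $\tau=0$ there is a unique maximal nondegenerate solution $\psi^0$, defined on $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then*

$$
\liminf_{t\uparrow T^*}\ \operatorname*{ess\,inf}_{\Omega}\,(1-2k\psi^0_t(t))=0 .
$$

**(b) Convergence.** *Let $0<T<T^*$. For all sufficiently small $\tau$ we have $T_\tau>T$ and*

$$
\|\psi^\tau-\psi^0\|_{Y([0,T])}\le C\tau,\qquad
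\sup_{[0,T]}\big(\|\psi^\tau_t-\psi^0_t\|_\infty+|\Delta\psi^\tau_t-\Delta\psi^0_t|\big)\le C\sqrt\tau. \tag{1.4}
$$

*Moreover, $\psi^\tau\to\psi^0$ strongly in $C^2([0,T];H^1(\Omega))\cap H^3(0,T;L^2(\Omega))$.*

**(c) Exact rate.** *For such $T$, we have $\|\psi^\tau-\psi^0-\tau\chi\|_{Y([0,T])}=o(\tau)$, where $\chi$ solves*

$$
(\alpha^0\chi_t)_t+\mathcal A_0\chi=c^2\Delta\psi^0_t-\psi^0_{ttt},\qquad \chi(0)=\chi_t(0)=0. \tag{1.5}
$$

*If the initial data vanish and $g:[0,T]\to V'$ is not identically zero, then $\chi\ne0$.*

**(d) Converse.** *Let $0\le T<\infty$. Suppose that $\tau_n\downarrow0$, $T_{\tau_n}>T$, and the functions $\alpha^{\tau_n}$ have a common positive lower bound on $\Omega\times[0,T]$. Then $T<T^*$.*

We call the case $\omega(D)=0$, $\beta=0$ a.e. the *pure Neumann case*. In that case put

$$
\ell(z)=\int_\Omega z,\qquad Q(t)=\int_\Omega(\psi_1-k\psi_1^2)+\int_0^t\langle G_0,1\rangle\,ds .
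$$

In all other cases put $\ell=0$ and $Q=0$.

**Theorem 2.** *There is $\varepsilon(R)>0$ with the following property. Assume one of these two conditions.*

**(A)** *$T^*=\infty$, $\operatorname{ess\,inf}_{\Omega\times(0,\infty)}\alpha^0>0$, $g\in H^1(0,\infty;V')$ and $Q\in L^2(0,\infty)$.*

**(B)** *$|\nabla\psi_0|+\|\psi_1\|+\sup_{t\ge0}\big(\|g(t)\|_*+|Q(t)|\big)\le\varepsilon(R)$.*

*Then $T^*=\infty$, and for all sufficiently small $\tau$ we have $T_\tau=\infty$ and*

$$
\sup_{t\ge0}\|\psi^\tau-\psi^0\|_{Y([t,t+1])}\le C\tau,\qquad \sup_{t\ge0}\|\psi^\tau_t(t)-\psi^0_t(t)\|_\infty\le C\sqrt\tau .
$$

Condition (A) involves no smallness. Condition (B) allows excitations that do not decay, such as eventually periodic ones. Section 7 shows that $T^*$ can be finite and that $Q$ cannot be omitted from (B).

### 1.4 What is new

Sufficiently small data in the classes of [1] satisfy (B) after extension, so $T^*=\infty$ for them. The error $e=\psi^\tau_t-\psi^0_t$ satisfies $\partial_ne=-\beta e_t$. By Theorem 1(b), $\Delta e\to0$ in $C([0,T];L^2)$ and $e_t\to0$ in $C([0,T];H^{1/2}(\partial\Omega))$. In the geometry of [1], the elliptic estimates used there therefore turn its weak-$*$ convergence into norm convergence in the same spaces.

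We also remove the smallness assumption, the $C^{1,1}$ assumption, all conditions at the interface between boundary parts, and the fourth time derivative of $g$ required in [1, Theorem 6.6]. To my knowledge, the large-data lifespan statements, the nonlinear corrector and the time-uniform rate are new on bounded domains even for Dirichlet conditions.

We do not treat initial layers, which (1.2) excludes. Nor do we treat the variable $k$ and the modified absorbing condition of [5].

As in [1], we differentiate the equation in time and use an elliptic estimate for $\psi_t$. The idea of requiring smallness only in a weak norm, as in (B), comes from [3]. The main new step is Lemma 6. It uses Picone's identity (see [11]) to bound the cubic term in the differentiated energy by half of the dissipation, regardless of the size of the solution.

**Conventions.** Constants may always depend on the *fixed parameters* $\Omega,D,\beta,c,\delta,k,q$. Except in Lemma 5, they do not depend on $\tau$. The letter $I$ denotes an arbitrary subinterval, of length at most one, of the time interval under consideration.

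## 2. Linear tools

We use the uniform Gronwall lemma [10] in the following form. Let $y\ge0$ be absolutely continuous, with $y'\le h_1y+h_2$ and $h_i\ge0$. If $y(0)$, $\int_Iy$, $\int_Ih_1$ and $\int_Ih_2$ are at most $L$ for every $I$, then $y\le2Le^L$.

**Lemma 1.** *Let $z\in L^2(0,T;V)$ with $jz\in H^1(0,T;\mathbf H)$. Suppose that $\tau z_{tt}+bAz=j^*F+G$, where $F\in L^2(0,T;\mathbf H)$ and $G\in H^1(0,T;V')$. Then $z\in C([0,T];V)$ and $\tau z_t\in C([0,T];H)$. The function*

$$
E=\tfrac\tau2|z_t|^2+\tfrac b2|\nabla z|^2-\langle G,z\rangle
$$

*is absolutely continuous, and $E'=(F,jz_t)_{\mathbf H}-\langle G_t,z\rangle$.*

*Proof.* For functions smooth in time, test with $z_t$. Since $\sup_J|E|\le|J|^{-1}\int_J|E|+\int_J|E'|$, the identity gives

$$
\sup_J(\tau|z_t|^2+\|z\|^2)\le C_J\big(\|z\|^2_{L^2(J;V)}+\|jz\|^2_{H^1(J;\mathbf H)}+\|F\|^2_{L^2(J;\mathbf H)}+\|G\|^2_{H^1(J;V')}\big).
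$$

In general, mollify in time, using one-sided kernels on $J=[0,2T/3]$ and on $J=[T/3,T]$. This preserves the equation. Applied to differences of mollifications, the inequality gives uniform convergence. We then pass to the limit in the integrated identity. ∎

**Lemma 2.** *Let $2<p\le12/5$ and $\theta_p=(2p-4)/(3p-4)$. Suppose that $z\in V$ and $Az=f+h$, where $f\in H$ and $h\in L^p(\partial\Omega)$. Then*

$$
\|z\|_\infty\le C_p\|z\|^{\theta_p}N^{1-\theta_p},\qquad N=|z|+|f|+\|h\|_{L^p(\partial\Omega)} .
$$

*Proof.* We use Stampacchia's truncation method. For $\lambda>0$ put $z_\lambda=(z-\lambda)_+\in V$ and

$$
\mu(\lambda)=|\{z>\lambda\}|+\omega(\{z|_{\partial\Omega}>\lambda\}),\qquad \kappa=\tfrac34-\tfrac1p\in(\tfrac14,\tfrac13].
$$

Testing with $z_\lambda$ and using Hölder's inequality gives

$$
\|z_\lambda\|^2\le(f+z,z_\lambda)+\int_{\partial\Omega}hz_\lambda\,d\omega\le CN\mu(\lambda)^\kappa\|z_\lambda\| .
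$$

For $\lambda'>\lambda$ we have $(\lambda'-\lambda)\mu(\lambda')^{1/4}\le C\|z_\lambda\|$. Hence

$$
\mu(\lambda')\le\Big(\frac{CN}{\lambda'-\lambda}\Big)^4\mu(\lambda)^{4\kappa}.
$$

Since $4\kappa>1$, Stampacchia's iteration lemma [9, Chapter II, Lemma B.1] shows that $\mu$ vanishes at $\lambda+C_pN\mu(\lambda)^{\kappa-1/4}$. Also $\mu(\lambda)^{1/4}\le C\|z\|/\lambda$, so

$$
z\le\lambda+C_pN(\|z\|/\lambda)^{4\kappa-1}.
$$

Note that $\theta_p=1-1/(4\kappa)$, and choose $\lambda=\|z\|^{\theta_p}N^{1-\theta_p}$. The same argument applies to $-z$. ∎

We write $\theta=\theta_q$, and note that $\theta_{12/5}=1/4$. Define

$$
\mathcal E_\tau[\phi]=\tau|\phi_{tt}|^2+\|\phi_t\|^2+|\nabla\phi|^2 .
$$

**Lemma 3.** *Let $\phi\in H^1(0,T;V)$, with $j\phi\in H^2(0,T;\mathbf H)$, solve*

$$
\tau\phi_{ttt}+m\phi_{tt}+\mathcal A_\tau\phi=f+G. \tag{2.1}
$$

*Here $m$ is bounded and measurable, $m\ge a>0$, $f\in L^2(0,T;H)$ and $G\in H^1(0,T;V')$. Put $\mathcal E=\mathcal E_\tau[\phi]$ and $S=\|G\|_*^2+\|G_t\|_*^2$.*

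*(i) There is an absolutely continuous function $\Lambda$ with*

$$
C^{-1}\mathcal E\le\Lambda\le C(\mathcal E+\|G\|_*^2),\qquad \Lambda'+C^{-1}|j\phi_{tt}|^2\le C(\Lambda+|f|^2+S). \tag{2.2}
$$

*The constant depends on $a$, but not on $T$ or $\sup m$. Consequently, if $|f|\le L\mathcal E^{1/2}+\rho(t)$, then*

$$
\sup_{[0,T]}\mathcal E+\int_0^T|j\phi_{tt}|^2\le C_Le^{C_LT}\Big(\mathcal E(0)+\|G(0)\|_*^2+\int_0^T(\rho^2+S)\Big). \tag{2.3}
$$

*(ii) There are $\varepsilon_*,C>0$, depending only on the fixed parameters, with the following property. If $\tau=0$, $m=1$ and $|f|+|\ell(\phi_t)|\le\varepsilon_*(|\phi_{tt}|+\|\phi_t\|)+\rho(t)$, then*

$$
\sup_I\|\phi\|_{Y(I)}^2\le C\Big(\mathcal E(0)+\|G(0)\|_*^2+\sup_I\int_I(\rho^2+S)\Big).
$$

*Proof.* Apply Lemma 1 to $z=\phi_t$, with $G-c^2A\phi$ in place of $G$. For

$$
\Lambda_1=\tfrac\tau2|\phi_{tt}|^2+\tfrac b2|\nabla\phi_t|^2+c^2(\nabla\phi,\nabla\phi_t)+\tfrac{c^2}2|\phi_t|_\beta^2-\langle G,\phi_t\rangle
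$$

we obtain

$$
\Lambda_1'+\int_\Omega m\phi_{tt}^2+b|\phi_{tt}|_\beta^2=c^2|\nabla\phi_t|^2+(f,\phi_{tt})-\langle G_t,\phi_t\rangle. \tag{2.4}
$$

For (i), take $\Lambda=\Lambda_1+N(|\nabla\phi|^2+|\phi_t|^2+\|G\|_*^2)$ with $N$ large. Young's inequality gives (2.2), and Gronwall's inequality gives (2.3).

For (ii), put $\Lambda_0=\frac12|\phi_t|^2+\frac{c^2}2|\nabla\phi|^2+\frac\delta2|\phi_t|_\beta^2$. Testing with $\phi_t$ gives

$$
\Lambda_0'+\delta|\nabla\phi_t|^2+c^2|\phi_t|_\beta^2=\langle f+G,\phi_t\rangle .
$$

We use the Poincaré inequality

$$
\|z\|^2\le C\big(|\nabla z|^2+|z|_\beta^2+\ell(z)^2\big),\qquad z\in V. \tag{2.5}
$$

For $N$ large, $\Lambda=\Lambda_1+N(\Lambda_0+\|G\|_*^2)$ satisfies the two-sided bound in (2.2), and

$$
\Lambda'+C^{-1}\big(|j\phi_{tt}|^2+\|\phi_t\|^2\big)\le C\big(|f|^2+S+\ell(\phi_t)^2\big).
$$

Next test (2.1) with $\phi$ if $\omega(D)>0$, and with $\phi$ minus its mean otherwise. The test function has $V$-norm at most $C|\nabla\phi|$, so

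$$
|\nabla\phi|^2\le C\big(|j\phi_{tt}|^2+\|\phi_t\|^2+|f|^2+S\big).
$$

Combine the last two inequalities and take $\varepsilon_*$ small. This gives $\Lambda'+C^{-1}(\Lambda+|j\phi_{tt}|^2)\le C(\rho^2+S)$, and integration proves (ii). ∎

## 3. Solutions for fixed τ

**Lemma 4.** *Let $\tau\in[0,1]$. Every solution on $[0,T]$ satisfies*

$$
\psi\in C^2([0,T];V),\quad \tau v_t\in C([0,T];H),\quad w=-\Delta\psi\in C^1([0,T];H),\quad u\in C([0,T];L^\infty(\Omega)).
$$

*Moreover, $\tau v_t(0)=-\tau c^2w_1$ and*

$$
|w(t)|\le|w_0|+C\sup_{[0,t]}|\tau v+u-ku^2|. \tag{3.1}
$$

*Proof.* Differentiating (1.3) in the sense of distributions gives

$$
\tau v_{tt}+\alpha v_t+\mathcal A_\tau u=2kv^2+G_\tau'. \tag{3.2}
$$

Lemma 1, with $z=v$ and $G=G_\tau'-c^2Au$, gives the first two assertions.

It follows that $P=\tau v+u-ku^2\in C^1([0,T];H)$. By (1.3), $y=bw+P$ satisfies $y_t+(c^2/b)y=(c^2/b)P$, and $y(0)\in H$. This gives $w\in C^1([0,T];H)$ and (3.1). Testing the definition of $w$ with $C_c^\infty(\Omega)$ shows that $w=-\Delta\psi$.

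We also have

$$
Au=w_t+(g_t-\beta v). \tag{3.3}
$$

The term in parentheses is bounded in $L^q(\partial\Omega)$. This bound holds at every time, because $g_t$ is weakly continuous in $L^q(\partial\Omega)$. Lemma 2 applied to $u(t)-u(s)$ gives continuity in $L^\infty$. The value of $\tau v_t(0)$ follows from (1.2) and (1.3). ∎

**Lemma 5.** *For $\tau>0$ there is a unique maximal solution, defined on $[0,T_\tau)$. If $T_\tau<\infty$, then $\mathcal N=\|\psi\|+\|u\|+\|v\|+|w|+|w_t|$ is unbounded on $[0,T_\tau)$.*

*Proof.* Using only the first line of (1.2), we construct a solution on an interval whose length depends only on $\tau$, the bounds on $g$, and a bound for $\mathcal N(0)$. By Lemma 4 the construction can be restarted at any later time. This gives the continuation statement.

For $T\le1$ let

$$
\mathcal B=\{f\in H^1(0,T;H):\ f(0)=2k\psi_1\psi_2,\ \|f_t\|_{L^2(0,T;H)}\le1\}.
$$

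Given $f\in\mathcal B$, solve the linear problem

$$
\tau u_{ttt}+u_{tt}+\mathcal A_\tau u=f_t+G_\tau',\qquad (u,u_t,u_{tt})(0)=(\psi_1,\psi_2,\psi_3),
$$

where $\tau\psi_3=f(0)-\psi_2-c^2w_0-bw_1\in H$. Estimate (2.3) comes from testing with $u_{tt}$, so it holds for Galerkin approximations in $V$. Their weak limit is a solution with $u\in W^{1,\infty}(0,T;V)$ and $ju\in H^2(0,T;\mathbf H)$. It is unique by Lemma 3.

Set $\psi=\psi_0+\int_0^tu$. Integrating in time and using the choice of $\psi_3$, we get

$$
bw_t+c^2w=f-\tau v_t-v .
$$

Thus $w$ and $w_t$ are bounded in $H$. By (3.3) and Lemma 2, $u$ is bounded in $L^\infty$. Writing $[\psi]=\sup_{[0,T]}(\|u\|_\infty+\|v\|+|v_t|)$, we obtain

$$
[\psi]\le C_1,\qquad [\psi-\tilde\psi]\le C_1\|f_t-\tilde f_t\|_{L^2(0,T;H)}\qquad(f,\tilde f\in\mathcal B).
$$

The second bound is the same argument with zero data. The constant $C_1$ does not depend on $T\le1$.

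Define $\mathcal Tf=2kuv$. Since $(\mathcal Tf)_t=2k(uv_t+v^2)$, we have $\|(\mathcal Tf)_t\|_{L^2(0,T;H)}\le CC_1^2\sqrt T$. The Lipschitz constant of $\mathcal T$ in the metric $\|f_t-\tilde f_t\|_{L^2(0,T;H)}$ has the same bound. For small $T$, the map $\mathcal T$ is therefore a contraction of $\mathcal B$, and its fixed point gives a solution.

The difference $\phi=\psi-\tilde\psi$ of two solutions satisfies (2.1) with $m=1$, $G=0$ and $f=2k(u\phi_{tt}+\tilde v\phi_t)$. Since $\tau>0$, we have $|f|\le L\,\mathcal E_\tau[\phi]^{1/2}$ for some $L$. Hence $\phi=0$ by (2.3). ∎

## 4. Uniform estimates without smallness

Testing (3.2) with $v$ produces the dissipation $b|\nabla v|^2$ and the cubic term $k\int v^3$. In three dimensions, interpolation bounds the cubic term by $\varepsilon\|v\|^2+C_\varepsilon|v|^6$, which is not enough for large solutions. We use the undifferentiated equation instead.

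**Lemma 6.** *Let $\psi$ be a solution, and let $q'=q/(q-1)$. At any time at which $\alpha\ge a>0$,*

$$
k\int_\Omega v^3\le\frac b2|\nabla v|^2+\frac{|k|}a\Big[(|\tau v_t|+c^2|w|)\|v\|_4^2+b\|g_t\|_{L^q(\partial\Omega)}\|v\|_{L^{2q'}(\partial\Omega)}^2\Big].
$$

*Proof.* We may assume $k\ne0$. Write (1.3) as

$$
\alpha v+bAu+bBv=bg_t-\tau v_t-c^2w .
$$

Let $z_n=\min\{(2kv)_+,n\}$ and test with $\zeta=2kz_n^2/\alpha$. This function belongs to $V$, because $z_n\in V\cap L^\infty$ and $1/\alpha\in H^1\cap L^\infty$. We have

$$
(\alpha v,\zeta)\ge\int_\Omega z_n^3,\qquad \langle Bv,\zeta\rangle\ge0 .
$$

Since $2k\nabla u=-\nabla\alpha$, Picone's identity gives

$$
\langle Au,\zeta\rangle=-\int_\Omega\nabla\alpha\cdot\nabla\frac{z_n^2}\alpha=\Big|\nabla z_n-\frac{z_n}\alpha\nabla\alpha\Big|^2-|\nabla z_n|^2\ge-4k^2|\nabla v|^2 .
$$

Finally, $|\zeta|\le8|k|^3v^2/a$ pointwise in $\Omega$ and on $\partial\Omega$. By Hölder's inequality, $\int z_n^3$ is therefore at most $8k^2$ times the right side of the asserted inequality. Let $n\to\infty$ and use $8k^3\int v^3\le\int(2kv)_+^3$. ∎

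**Proposition 7.** *Given $a,K>0$, there are $M,\tau_0>0$, depending only on $a,K,R$, with the following property. Let $0\le\tau\le\tau_0$, and let $\psi$ be a solution on $[0,T]$ with $\alpha\ge a$ and $\mathcal E_\tau[\psi]\le K$. Then*

$$
\sup_{[0,T]}\big(\|u\|+\|u\|_\infty+\|v\|+|\sqrt\tau v_t|+|w|+|w_t|\big)+\sup_I\|jv_t\|_{L^2(I;\mathbf H)}\le M, \tag{4.1}
$$

$$
\|u(t)-u(s)\|_\infty\le M|t-s|^\theta. \tag{4.2}
$$

*If $T\le\bar T<\infty$, the hypothesis on $\mathcal E_\tau[\psi]$ holds automatically with $K=K(a,R,\bar T)$.*

*Proof.* The last assertion is (2.3) with $\phi=\psi$, $m=\alpha$, $f=0$ and $G=G_\tau$. In the rest of the proof, constants depend only on $a,K,R$.

**Step 1: basic bounds.** By (3.1), and by integrating (2.4) over $I$,

$$
|w|\le C,\qquad \int_I\Big(\int_\Omega\alpha v^2+|v|_\beta^2\Big)dt\le C. \tag{4.3}
$$

We first work on an interval $[0,T']\subset[0,T]$ on which

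$$
|\tau v_t|\le1,\qquad \tau\sup_I\int_I|v_t|^2\le1. \tag{4.4}
$$

**Step 2: testing (3.2) with $v$.** Put

$$
y_1=\frac1a+\tau(v_t,v)+\frac12\int_\Omega\alpha v^2+\frac b2|v|_\beta^2 .
$$

By (4.4), $|\tau(v_t,v)|\le\frac a4|v|^2+\frac1a$, so $y_1\ge\frac a4|v|^2$. Also $y_1(0)\le C$, and $\int_Iy_1\le C$ by (4.3). Since $\alpha_t=-2kv$, the test gives

$$
y_1'+b|\nabla v|^2+c^2|v|_\beta^2=\tau|v_t|^2+k\int_\Omega v^3-c^2(\nabla u,\nabla v)+\langle G_\tau',v\rangle .
$$

Because $2q'<4$, compactness of the embedding and of the trace map gives

$$
\|v\|_4^2+\|v\|^2_{L^{2q'}(\partial\Omega)}\le\varepsilon|\nabla v|^2+C_\varepsilon|v|^2\qquad(\varepsilon>0).
$$

Lemma 6, together with (4.3) and (4.4), now yields

$$
y_1'+\tfrac\delta4|\nabla v|^2\le\tau|v_t|^2+C(1+|v|^2).
$$

The right side has bounded integral over every $I$. The uniform Gronwall lemma bounds $y_1$. Integrating the inequality then gives

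$$
|v|\le C,\qquad \int_I\|v\|^2\le C. \tag{4.5}
$$

**Step 3: the highest energy.** Since $|\alpha v|\le|v|+2|k|\,\|u\|_4\|v\|_4$, equation (1.3) gives

$$
|w_t|\le C(1+\|v\|). \tag{4.6}
$$

Write (3.2) as

$$
\tau v_{tt}+bAv=2kv^2-c^2w_t-\alpha v_t-bBv_t+bg_{tt}.
$$

By (4.5), for a large constant $C_0$ the function

$$
y_2=C_0+\tfrac\tau2|v_t|^2+\tfrac b2|\nabla v|^2-b\langle g_{tt},v\rangle
$$

is comparable to $1+\tau|v_t|^2+\|v\|^2$. Lemma 1, (4.6) and the bound $|v^2|\le C\|v\|^2$ give

$$
y_2'+\tfrac a2|v_t|^2+\delta|v_t|_\beta^2\le C\big(1+\|v\|^2+\|g_{ttt}\|_*\big)y_2 .
$$

We have $y_2(0)\le C$ by Lemma 4. By (4.4) and (4.5), both $y_2$ and its coefficient have bounded integrals over every $I$. The uniform Gronwall lemma, followed by integration, gives

$$
\sup_{[0,T']}\big(\tau|v_t|^2+\|v\|^2\big)+\sup_I\int_I|jv_t|^2\le C_2, \tag{4.7}
$$

with $C_2$ independent of $T'$.

**Step 4: closing the argument.** Enlarge $C_2$ so that $C_2\ge1+c^4R^2$, and set $\tau_0=1/(4C_2)$. Then (4.4) holds strictly at $T'=0$. Whenever it holds, (4.7) improves both of its bounds to $1/2$. By continuity it holds on $[0,T]$.

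Estimates (4.6) and (4.7) bound $w_t$. Finally, use (3.3) to apply Lemma 2 to $u(t)$ and to $u(t)-u(s)$. Since $\|u(t)-u(s)\|\le C|t-s|$, this completes (4.1) and proves (4.2). ∎

Put $r^\tau=v^\tau_t+c^2w^\tau_t$. Then (1.3) becomes a Westervelt equation with a residual:

$$
\alpha^\tau v^\tau+\mathcal A_0\psi^\tau=G_0-\tau r^\tau. \tag{4.8}
$$

Under (4.1), we have $\|r^\tau\|_{L^2(I;H)}\le CM$ and $|\tau r^\tau|\le CM\sqrt\tau$.

**Lemma 8.** *Let $\psi^\tau,\psi^\sigma$ be solutions on $[0,T]$ that satisfy (4.1), with parameters $\tau,\sigma\in[0,1]$. Put $\phi=\psi^\tau-\psi^\sigma$ and $\nu=\tau+\sigma$.*

*(i) If $\alpha^\sigma\ge a>0$ and $T\le\bar T$, then $\|\phi\|_{Y([0,T])}\le C(a,M,\bar T)\,\nu$.*

*(ii) If $\sup_I\|\phi\|_{Y(I)}\le L\nu$, then*

$$
\sup_{[0,T]}\big(|j\phi_{tt}|+|\Delta\phi_t|+\|\phi_t\|_\infty\big)\le C(M,L)\sqrt\nu .
$$

*Proof.* By (4.8),

$$
\alpha^\sigma\phi_{tt}+\mathcal A_0\phi=2kv^\tau\phi_t-\tau r^\tau+\sigma r^\sigma. \tag{4.9}
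$$

Since $|v^\tau\phi_t|\le CM\|\phi_t\|$, part (i) follows from (2.3) with relaxation parameter zero.

For (ii), the function $y=|j\phi_{tt}|^2$ satisfies $y(0)=0$, $\int_Iy\le L^2\nu^2$ and $\int_I|y'|\le4ML\nu$. Hence $y\le C\nu$.

Next, $\hat w=w^\tau-w^\sigma=-\Delta\phi$ satisfies $\hat w(0)=0$ and $\delta\hat w_t+c^2\hat w=\mathcal A_0\phi$. By (4.9), the right side is bounded in $H$ by $C\sqrt\nu$. Thus $|\hat w|+|\hat w_t|\le C\sqrt\nu$.

Finally, $A\phi_t=\hat w_t-\beta\phi_{tt}$, and

$$
\|\beta\phi_{tt}\|_{L^{12/5}(\partial\Omega)}\le\|\beta\phi_{tt}\|_{L^2(\partial\Omega)}^{2/3}\|\beta\phi_{tt}\|_{L^4(\partial\Omega)}^{1/3}\le C\nu^{1/3}.
$$

Lemma 2 with $p=12/5$ gives $\|\phi_t\|_\infty\le C\nu^{1/4}(\nu^{1/3})^{3/4}=C\sqrt\nu$. ∎

## 5. Proof of Theorem 1

Lemma 5 gives the assertion in (a) for $\tau>0$. Nondegenerate solutions for $\tau=0$ are unique, by Lemma 8(i) with $\tau=\sigma=0$. Let $T^*$ be the supremum of the times $T$ for which such a solution exists on $[0,T]$.

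**Step 1: uniform extension.** Fix $a>0$ and $\bar T<\infty$. Let $M,\tau_0$ be given by Proposition 7 for the lower bound $a$ and the horizon $\bar T+1$. Choose $\eta\in(0,1)$ with $2|k|M\eta^\theta\le a/2$.

Suppose that $0<\tau\le\tau_0$, $0\le T\le\bar T$, $T<T_\tau$ and $\alpha^\tau\ge2a$ on $[0,T]$. We claim that

$$
T_\tau>T+\eta\qquad\text{and}\qquad \alpha^\tau\ge a\ \text{ on }[0,T+\eta].
$$

Indeed, as long as $\alpha^\tau\ge a$ and $t\le T+\eta$, estimate (4.2) gives $\alpha^\tau\ge3a/2$. By continuity, $\alpha^\tau\ge a$ on $[0,T+\eta]\cap[0,T_\tau)$. Then (4.1) bounds $\mathcal N$ on this set, and Lemma 5 proves the claim.

**Step 2: construction of the limit.** Suppose that $\tau_n\downarrow0$ and the solutions $\psi^{\tau_n}$ exist on $[0,T]$ with $\alpha^{\tau_n}\ge a$. For large $n$ they satisfy (4.1) uniformly. By Lemma 8 they are Cauchy in $Y([0,T])$, and the $u^{\tau_n}$ are Cauchy in $C([0,T];L^\infty)$.

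By weak compactness, the limit has the regularity and the initial values required of a solution. Passing to the limit in (4.8) shows that it is a solution for $\tau=0$, with $\alpha\ge a$.

Steps 1 and 2 together prove (d). Taking $T=0$ in (d) gives $T^*>0$.

**Step 3: the rates.** Let $T<T^*$, and choose $a>0$ with $\alpha^0\ge3a$ on $[0,T]$. Consider any interval $[0,T']\subset[0,T]\cap[0,T_\tau)$ on which $\alpha^\tau\ge a$. Proposition 7 and Lemma 8 give (1.4) on it, with constants independent of $T'$. For small $\tau$, this improves the lower bound to $\alpha^\tau\ge2a$. By continuity and Lemma 5, we conclude that $T_\tau>T$, that $\alpha^\tau\ge2a$ on $[0,T]$, and that (1.4) holds.

**Step 4: the continuation criterion.** Suppose that $T^*<\infty$ and the conclusion of (a) fails. Then $\alpha^0\ge3a$ on $[0,T^*)$ for some $a>0$. Take $\eta$ from Step 1 with $\bar T=T^*$, and choose $0<T<T^*$ with $T+\eta>T^*$. Steps 3, 1 and 2, in that order, give a nondegenerate Westervelt solution on $[0,T+\eta]$. This contradiction proves (a).

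**Step 5: strong convergence.** In this step we omit the superscript $0$. Fix $T<T^*$. For $0<h<T^*-T$, write $y_h(t)=h^{-1}\int_t^{t+h}y\,ds$. By (3.2),

$$
\mathcal A_0u=F+G_0',\qquad F=2kv^2-\alpha v_t\in L^2(0,T+h;H).
$$

We have $u_h\in C^2([0,T];V)$ and $ju_h\in H^3(0,T;\mathbf H)$. The function $\phi=u^\tau-u_h$ solves (2.1) with $m=\alpha^\tau$ and

$$
\begin{aligned}
f&=2k(v^\tau)^2-\alpha^\tau(v_t)_h-F_h-\tau(u_h)_{ttt},\\
G&=G_\tau'-(G_0')_h-\tau c^2\big(Av_h+B(v_t)_h\big).
\end{aligned}
$$

Let $\tau\to0$ with $h$ fixed. We know that $\alpha^\tau\to\alpha$ uniformly. Also $v^\tau\to v$ in $C([0,T];L^4)$, by interpolation between Lemma 8(ii) and (4.1). Using $v^\tau_t(0)=-c^2w_1$, we obtain

$$
\begin{aligned}
f&\to F-F_h+\alpha\big(v_t-(v_t)_h\big)&&\text{in }L^2(0,T;H),\\
G&\to G_0'-(G_0')_h&&\text{in }H^1(0,T;V'),\\
\mathcal E_\tau[\phi](0)&\to\|\psi_2-v_h(0)\|^2+|\nabla(\psi_1-u_h(0))|^2 .
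\end{aligned}
$$

All three limits tend to zero as $h\to0$. For the last one, this uses the continuity in $V$ from Lemma 4. Thus (2.3) gives

$$
\lim_{h\to0}\limsup_{\tau\to0}\Big(\sup_{[0,T]}\|v^\tau-v_h\|+\|v^\tau_t-(v_t)_h\|_{L^2(0,T;H)}\Big)=0 .
$$

Since $v_h\to v$ in $C([0,T];V)$ and $(v_t)_h\to v_t$ in $L^2(0,T;H)$, this completes (b). Together with (1.4), it also shows that $r^\tau\to r^0$ in $L^2(0,T;H)$.

**Step 6: the corrector.** The functions $\chi^\tau=(\psi^\tau-\psi^0)/\tau$ are bounded in $Y([0,T])$. By (4.9),

$$
\alpha^0\chi^\tau_{tt}-2kv^0\chi^\tau_t+\mathcal A_0\chi^\tau=-r^\tau+2k(v^\tau-v^0)\chi^\tau_t .
$$

By Step 5, the right side converges to $-r^0$ in $L^2(0,T;H)$. Applying (2.3) to differences shows that $\chi^\tau$ is Cauchy in $Y([0,T])$. Its limit solves (1.5), and (2.3) gives uniqueness for that problem.

Now suppose that the initial data vanish and that $\chi=0$. Then $r^0=v^0_t+c^2w^0_t=0$. Since $v^0(0)=0$ and $w^0(0)=-\Delta\psi_0=0$, it follows that $c^2w^0=-v^0$. Substituting this into (1.3) gives

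$$
v^0_t=-\frac{2kc^2}\delta\,u^0v^0,\qquad v^0(0)=0 .
$$

Since $u^0$ is bounded, $v^0=0$. Hence $\psi^0=0$ and $w^0=0$, so $g=A\psi^0+Bu^0-w^0=0$ on $[0,T]$. This proves (c). ∎

## 6. Proof of Theorem 2

In the pure Neumann case, testing (1.3) with $1$ gives, for every $\tau\ge0$,

$$
\int_\Omega\big(\tau v^\tau+u^\tau-k(u^\tau)^2\big)=Q(t)+\tau\int_\Omega\psi_2+\tau c^2\langle g(t)-g(0),1\rangle. \tag{6.1}
$$

The constant $C_3$ in (6.3) and (6.5) below depends only on the fixed parameters. Choose $\varepsilon_1>0$ with $C_3\varepsilon_1\le\varepsilon_*$ and $4|k|\varepsilon_1\le1$. Consider the following property of the limit.

**(P)** $T^*=\infty$, and there are $a,K>0$ and $t_0\ge0$ such that $\alpha^0\ge2a$ and $\mathcal E_0[\psi^0]\le K$ on $[0,\infty)$, while $\|u^0\|_\infty+\|v^0\|_3\le\varepsilon_1$ on $[t_0,\infty)$.

**Step 1: (P) implies the conclusion.** Put $\phi=\psi^\tau-\psi^0$. Consider an interval $[0,T']\subset[0,T_\tau)$ on which

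$$
\|\phi_t\|_\infty\le\min\Big\{\varepsilon_1,\frac a{2|k|+1}\Big\},\qquad \mathcal E_\tau[\psi^\tau]\le K+1. \tag{6.2}
$$

For small $\tau$, both inequalities hold strictly at $t=0$. They imply $\alpha^\tau\ge a$. By Proposition 7, both solutions satisfy (4.1) with $M$ independent of $T'$.

Lemma 8(i) gives $\|\phi\|_{Y([0,\min(T',t_0)])}\le C\tau$. If $T'>t_0$, write the difference equation on $[t_0,T']$ as

$$
\phi_{tt}+\mathcal A_0\phi=f:=2k(u^\tau\phi_{tt}+v^0\phi_t)-\tau r^\tau .
$$

In the pure Neumann case, (6.1) gives $\ell(\phi_t)=k\int_\Omega(u^\tau+u^0)\phi_t+O(\tau)$, uniformly in time. In all cases, therefore,

$$
|f|+|\ell(\phi_t)|\le C_3\varepsilon_1\big(|\phi_{tt}|+\|\phi_t\|\big)+C\tau(1+|r^\tau|). \tag{6.3}
$$

Lemma 3(ii), started at $t_0$, gives $\sup_I\|\phi\|_{Y(I)}\le C\tau$ on $[0,T']$, with $C$ independent of $T'$. Lemma 8(ii) then gives $\|\phi_t\|_\infty\le C\sqrt\tau$. We also get $\mathcal E_\tau[\psi^\tau]\le K+C\tau$.

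For small $\tau$ these bounds strictly improve (6.2). They therefore hold on $[0,T_\tau)$, and Lemma 5 gives $T_\tau=\infty$.

It remains to verify (P). From now on $\tau=0$, and we omit the superscript.

**Step 2: interpolation.** Suppose that (4.1) holds and that $\|u\|\le\lambda\le1$ on $[t,t+1]$. Lemma 2 and (3.3) give $\|u(t)\|_\infty\le C\lambda^\theta$. For $0<h\le1$,

$$
|v(t)|\le h^{-1}|u(t+h)-u(t)|+M\sqrt h .
$$

Choose $h=\lambda^{2/3}$ and use $\|v\|_3\le|v|^{1/2}\|v\|_6^{1/2}$. This gives

$$
\|u(t)\|_\infty+\|v(t)\|_3\le C(M,R)\,(\lambda^\theta+\lambda^{1/6}). \tag{6.4}
$$

**Step 3: (A) implies (P).** Testing (1.3) with $u$ gives $W'+\mathcal D=\langle G_0,u\rangle$, where

$$
W=\frac16\int_\Omega(1+2\alpha)u^2+\frac{c^2}2|\nabla\psi|^2+\frac\delta2|u|_\beta^2,\qquad \mathcal D=\delta|\nabla u|^2+c^2|u|_\beta^2 .
$$

Note that $W\ge|u|^2/6$. We claim that

$$
\|u\|^2\le C\big((1+W)\mathcal D+Q^2\big).
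$$

Outside the pure Neumann case, this follows from (2.5). In the pure Neumann case, let $\bar u$ be the mean of $u$. By (6.1),

$$
|\Omega|\,\bar u\,(1-k\bar u)=Q+k|u-\bar u|^2 .
$$

Positivity of $\alpha$ gives $1-k\bar u\ge1/2$. Thus $|\bar u|\le C(|Q|+|u|\,|\nabla u|)$, and the claim follows from (2.5).

Young's inequality now gives

$$
W'+\tfrac12\mathcal D\le C\|G_0\|_*^2(1+W)+Q^2 .
$$

Under (A), Gronwall's inequality shows that $W$ is bounded and $\mathcal D\in L^1(0,\infty)$. Hence $u\in L^2(0,\infty;V)$ and $\sup_I\int_I\mathcal E_0[\psi]<\infty$. By (2.2) and the uniform Gronwall lemma, $\mathcal E_0[\psi]$ is bounded.

Proposition 7 therefore applies uniformly on $[0,\infty)$. In particular $u$ is Lipschitz with values in $V$. Since it is also square integrable, $\|u(t)\|\to0$ as $t\to\infty$. Now (6.4) gives (P).

**Step 4: (B) implies (P).** Write $\varepsilon=\varepsilon(R)\le1$. Interpolation in time gives $\sup_t\|g\|_{H^2(t,t+1;V')}\le C_R\varepsilon^{1/3}$. By Lemma 2, $\|\psi_1\|_\infty\le C_R\varepsilon^\theta<\varepsilon_1$ for small $\varepsilon$.

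Consider an interval $[0,T']\subset[0,T^*)$ on which $\|u\|_\infty\le\varepsilon_1$. There $\alpha\ge1/2$ and $\psi_{tt}+\mathcal A_0\psi=2kuv+G_0$. By (6.1),

$$
|2kuv|+|\ell(u)|\le C_3\varepsilon_1(|v|+\|u\|)+|Q|. \tag{6.5}
$$

Lemma 3(ii) gives $\mathcal E_0[\psi]\le C_R\varepsilon^{2/3}$, which is at most $1$ for small $\varepsilon$. Proposition 7, with $a=1/2$ and $K=1$, and Lemma 2 then give

$$
\|u\|_\infty\le C_R\varepsilon^{\theta/3}\le\varepsilon_1/2,
$$

provided $\varepsilon$ is small in terms of $R$.

By continuity these bounds hold on $[0,T^*)$, so $T^*=\infty$ by Theorem 1(a). After decreasing $\varepsilon$ once more, (6.4) gives (P) with $t_0=0$. ∎

## 7. Breakdown does occur

Consider the pure Neumann case with $k>0$, and suppose that $Q(t_1)>|\Omega|/(4k)$ for some $t_1>0$. Since $s-ks^2\le1/(4k)$ for all real $s$, identity (6.1) forces $T^*\le t_1$.

The JMGT solutions break down as well. Let $y=\bar u^\tau-1/(2k)$, where $\bar u^\tau$ is the spatial mean of $u^\tau$. By (6.1) and Jensen's inequality, there are $\eta>0$ and $s\in(0,t_1)$ such that, for all small $\tau$,

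$$
\tau y'\ge ky^2+\eta\qquad\text{on }[t_1-s,t_1]\cap[0,T_\tau).
$$

No function satisfies this inequality on an interval longer than $\pi\tau/\sqrt{k\eta}$. Hence $T_\tau\le t_1$ for all small $\tau$.

This happens from zero initial data, with smooth compactly supported excitations of arbitrarily small amplitude that act for long enough. Thus the restriction $T<T^*$ in Theorem 1(b) cannot simply be dropped, and neither can the condition on $Q$ in Theorem 2(B).
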